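\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal and Exponential Quantum Advantage\\ in Tolerant Junta Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
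\maketitle

\begin{abstract}
A tolerant junta tester queries a Boolean function on $n$ variables and decides whether it is $\epsilon_1$-close to a $k$-junta or $\epsilon_2$-far from all of them. Tal and Yuan found parameters, with $\epsilon_2-\epsilon_1=1/\poly(k)$, for which $\poly(k)$ quantum queries suffice while adaptive classical testers need $k^{\Omega(\log k)}$. They asked how large the advantage can be, and whether it survives when $\epsilon_1$ and $\epsilon_2$ are constants.

We determine the quantum query complexity for constant parameters in their regime: it is $\Theta(\min\{k,\log\binom nk\})$. It follows that for these parameters the advantage is at most exponential for every $n$, and is exponential when $n-k$ is a suitable constant. For general gap $\epsilon$, we reduce their quantum bound from $O(k\log k\log(1/\epsilon)/\epsilon^4)$ to $O(k\log(1/\epsilon)/\epsilon^2)$. We also give a quantum tester for every known input distribution. For a $2k$-wise independent distribution on $20k$ bits, it makes $O(k)$ queries at constant parameters, while adaptive classical testers need $2^{\Omega(k)}$.

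Under the uniform distribution with $n\ge 2k$, we improve only the quantum side. Whether the classical complexity there is more than quasi-polynomial remains open.
\end{abstract}

\section{Introduction}

A $k$-junta is a function $f:\{0,1\}^n\to\{\pm1\}$ whose value is determined by at most $k$ of its coordinates. A standard junta tester must accept $k$-juntas and reject functions that differ from each $k$-junta on an $\epsilon$ fraction of the inputs. Its cost is the number of queries it makes to $f$.

This problem is well understood. Fischer, Kindler, Ron, Safra, and Samorodnitsky~\cite{FKRSS04} showed that the cost need not depend on $n$. Blais~\cite{Bla09} brought it down to $O(k\log k+k/\epsilon)$, which is optimal for constant $\epsilon$~\cite{Sag18}. Bshouty~\cite{Bsh19} obtained $\tilde O(k/\epsilon)$ even when distance is measured under an arbitrary distribution. Quantum testers save a quadratic factor~\cite{ABRW16}, and Bao, Gao, and Yao~\cite{BGY26} recently showed that their complexity is $\Theta(\sqrt{k/\epsilon})$ for $n\ge2k$ and $2^{-k/16}\le\epsilon\le1/8$.

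\paragraph{Tolerant Testing.}
A tolerant tester~\cite{PRR06} must also accept functions that are $\epsilon_1$-close to a $k$-junta, and must reject those that are $\epsilon_2$-far. For constant parameters, the non-adaptive classical complexity is $2^{\tilde\Theta(\sqrt k)}$~\cite{CDLNS24,NP24}. For adaptive testers, Chen, Patel, and Servedio~\cite{CPS26} gave an upper bound of $2^{\tilde O(k^{1/3})}$, and Chen and Patel~\cite{CP23} gave a lower bound of $k^{\Omega(\log(1/(\epsilon_2-\epsilon_1)))}$.

Bao, Liu, Yao, Ye, and Zhang~\cite{BLYYZ26} designed a quantum tester with $O(k\log k)$ queries for constants $4\epsilon_1<\epsilon_2$. Tal and Yuan~\cite{TY26} extended it to all parameters with $(1-2\epsilon_1)^2>1-2\epsilon_2$ and proved a classical adaptive lower bound in that range. For a gap $\epsilon=\epsilon_2-\epsilon_1$ near $1/2$, they obtain $O(k\log k\log(1/\epsilon)/\epsilon^4)$ quantum queries against $k^{\Omega(\log(1/\epsilon))}$ classical ones. This separation is at most quasi-polynomial, and it is only polynomial when $\epsilon$ is constant. They asked:
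\begin{quote}
\emph{How large can the quantum advantage be, and can it be large for constant $\epsilon_1,\epsilon_2$?}
\end{quote}

\subsection{Main Result}

We measure closeness by correlation, writing $\tau_i=1-2\epsilon_i$. A \emph{$(k,\tau_1,\tau_2)$-tester} accepts with probability at least $2/3$ if $f$ has correlation at least $\tau_1$ with some $k$-junta. It rejects with probability at least $2/3$ if $f$ has correlation at most $\tau_2$ with every $k$-junta. The regime of~\cite{TY26} is $\tau_1=\tau$ and $\tau_2=\tau^2/2$, where the gap is $\epsilon=\Theta(\tau)$. Throughout the paper,
\[
d\;=\;\min\Big\{k,\ \log\binom nk\Big\},\qquad \ell_0\;=\;\lceil 8\log(1/\tau)\rceil+8 .
\]

\begin{theorem}[Main Result]\label{thm:main}
Let $k$ be sufficiently large, $2^{-k^{.99}}<\tau\le10^{-3}$, and $n\ge k+\ell_0$. Consider $(k,\tau,\tau^2/2)$-testing on $n$ variables under the uniform distribution.
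\begin{enumerate}
\item There is a {\sf non-adaptive quantum} tester with $O(d\log(1/\tau)/\tau^2)$ queries.
\item For each fixed $\tau$, every {\sf adaptive quantum} tester makes $\Omega(d)$ queries.
\item Every {\sf adaptive classical} tester makes $k^{\Omega(\log(1/\tau))}$ queries.
\end{enumerate}
\end{theorem}

The third item is the lower bound of Tal and Yuan. We reprove it because we need it for each fixed $n$. The first item improves their quantum bound for every $n$, and the second shows that its dependence on $n$ and $k$ is optimal. Together they identify the largest possible advantage at constant parameters.

\begin{corollary}\label{cor:max}
Fix $\tau\le10^{-3}$. Let $Q$ and $R$ be the quantum and classical query complexities in Theorem~\ref{thm:main}. Then $Q=\Theta(d)$ and $R\le2^{O(Q)}$ for every $n\ge k+\ell_0$. Moreover:
\begin{itemize}
\item if $n-k=O(1)$, then $Q=\Theta(\log k)$ and $R=2^{\Theta(Q)}$;
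\item if $n-k=k^{o(1)}$, then $R=Q^{\omega(1)}$;
\item if $n\ge2k$, then $Q=\Theta(k)$.
\end{itemize}
\end{corollary}

Comparing the last item with~\cite{BGY26}, tolerance costs quantum testers exactly a quadratic factor at these parameters.

The exponential gap in Corollary~\ref{cor:max} relies on $n$ being close to $k$. It is not specific to tolerance, since the $\Omega(k)$ lower bound for standard testing~\cite{CG04} already uses functions of $k+1$ variables. Our second theorem gives a gap that is exponential in $k$ and is caused by tolerance. Here correlations are measured under a distribution $\mu$ known to the tester.

\begin{theorem}\label{thm:dist}
\leavevmode
\begin{enumerate}
\item For every $n>k$, every distribution $\mu$ on $\{0,1\}^n$, and all constants $0<\tau_2<\tau_1^2\le1$, there is a {\sf non-adaptive quantum} $(k,\tau_1,\tau_2)$-tester under $\mu$ with $O(\log\binom nk)$ queries.
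\item For every large $k$ there is a $2k$-wise independent distribution $\mu$ on $\{0,1\}^{20k}$ under which every {\sf adaptive classical} $(k,1,2^{-k})$-tester makes $\Omega(1.05^k)$ queries.
\end{enumerate}
\end{theorem}

For example, take this $\mu$ with $\epsilon_1=0.1$ and $\epsilon_2=0.2$. The separation is then $O(k)$ versus $2^{\Omega(k)}$. Standard testing under the same $\mu$, where only true juntas must be accepted, takes $\tilde O(k)$ classical queries~\cite{Bsh19}.

We do not obtain a better than quasi-polynomial separation for testers that use the uniform distribution and must work for all $n$. That is the strongest form of the question of Tal and Yuan, and it remains open.

\subsection{Proof Overview}

\subsubsection{Quantum Tester}

Let $W_T(f)$ be the Fourier weight of $f$ on subsets of $T$. It lies between the best correlation of $f$ with a junta on $T$ and the square of that correlation. As in~\cite{BLYYZ26,TY26}, we draw Fourier samples and look for a $k$-set containing many of them. We omit their preliminary search for influential coordinates, and we estimate $W_T$ to relative error, not additive error.

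A union bound over all $T$ gives the term $\log\binom nk$. The term $k$ comes from sample compression~\cite{LW86}: the union of the samples inside $T$ is already the union of at most $k$ of them.

Under a general distribution there is no common Fourier basis, but $W_T$ is still the acceptance probability of a projector applied to a one-query state. We test all these projectors at once, following the quantum OR lemma of Harrow, Lin, and Montanaro~\cite{HLM17}. Testers with cost logarithmic in the number of candidates go back to Buhrman, Fortnow, Newman, and R\"ohrig~\cite{BFNR08}.

\subsubsection{Quantum Lower Bound}

We use addressing functions, as in~\cite{AS07,ABRW16}. An address selects one of $M$ sets $S_1,\dots,S_M$ of data variables, and the function is the parity of that set, up to sign. If a junta ignores a set $U$ of data variables, its best correlation is the fraction of the $S_i$ that avoid $U$. We plant a set $U$ that many of the $S_i$ avoid.

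\paragraph{An Unsuccessful Attempt.}
One could simply condition some of the $S_i$ on avoiding $U$. This lowers the influence of every variable in $U$, and the tester can then look for such variables without considering $U$ as a whole.

\paragraph{Our Strategy.}
We plant $U$ without changing any statistic of order one or two, as in planted constraint satisfaction~\cite{FPV18}. The set $U$ takes one variable from each of $\ell$ groups of size $N$. The planted distributions for two choices of $U$ then have inner product $O(|\kappa|^3)$, where $\kappa$ is the centered overlap of the two choices.

The overlap is sub-Gaussian with variance proxy $O(1/(\ell\log N))=O(1/d)$. This holds for all $\ell$ and $N$, which lets one construction cover both $n=k+O(1)$ and $n\ge2k$. We take $M=\Theta(d)$ sets. The cube in $|\kappa|^3$ then makes the low-degree likelihood ratio~\cite{KWB22} small up to degree $\Omega(d)$, and the polynomial method~\cite{BBCMW01} finishes the proof. Moment matching was recently used for standard quantum junta testing in~\cite{BGY26,KMSS26}.

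\subsubsection{Classical Lower Bound}

Both classical bounds use the argument of Tal and Yuan, which builds on~\cite{CP23}. A junta is planted on a set of points, and a tester learns nothing until it queries two distant points that agree on the hidden coordinates. Under the uniform distribution the planted points must have density about $\tau$, which limits their distance to $O(\log(1/\tau))$. If $\mu$ is uniform on a good linear code, we can plant on its whole support and the distance becomes $\Omega(k)$.

The resulting instance is a form of Simon's problem~\cite{Sim97}. Chen~\cite{Che26} obtained a related exponential advantage for testing Fourier dimension.

\subsection{Future Directions}

\begin{question}
Under the uniform distribution with $n=2k$, does $(k,\tau,\tau^2/2)$-testing need superpolynomially many classical queries for some constant $\tau$? Does it need exponentially many for $\tau=1/\poly(k)$?
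\end{question}

For constant $\tau$, Theorem~\ref{thm:main} shows that any further progress on the separation must come from a classical lower bound. The optimal dependence of the quantum complexity on $\tau$ is also open, and our testers still require $\tau_2<\tau_1^2$.

\subsection{Organization}

Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:classical} proves the classical lower bounds, and Section~\ref{sec:tester} gives the quantum testers. Section~\ref{sec:qlb} proves the quantum lower bound and Corollary~\ref{cor:max}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm, $\overline T$ for the complement of $T\subseteq[n]$, and $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. Random variables are in boldface.

\paragraph{Juntas.}
Let $\cJ_T$ be the class of Boolean functions that depend only on $x_T$, and let $\cJ_k=\bigcup_{|T|=k}\cJ_T$. Fix a distribution $\mu$ on $\{0,1\}^n$, uniform unless stated otherwise. For a class $\mathcal F$, put $\corr(f,\mathcal F)=\max_{g\in\mathcal F}\E_{\bm x\sim\mu}[f(\bm x)g(\bm x)]$. On the support of $\mu$ define
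\[
f_T(x)=\E_{\bm y\sim\mu}[f(\bm y)\mid \bm y_T=x_T],\qquad W_T(f)=\E_{\bm x\sim\mu}[f_T(\bm x)^2].
\]
The best junta on $T$ is the sign of $f_T$, so $\corr(f,\cJ_T)=\E|f_T(\bm x)|$. Since $|f_T|\le1$, this and Cauchy--Schwarz give the inequalities used in~\cite{TY26}:
\begin{equation}\label{eq:W}
\corr(f,\cJ_T)^2\;\le\; W_T(f)\;\le\;\corr(f,\cJ_T).
\end{equation}
Under the uniform distribution, $W_T(f)=\sum_{S\subseteq T}\hat f_S^2$. Also, adding irrelevant variables to $f$ does not change $\corr(f,\cJ_k)$. Hence a lower bound for $n$ variables holds for every larger $n$.

\paragraph{Quantum Query Algorithms.}
One quantum query suffices to draw a \emph{Fourier sample}, that is, a set $S$ with probability $\hat f_S^2$~\cite{BV97}. The acceptance probability of a $t$-query quantum algorithm is a polynomial of degree at most $2t$ in the values of $f$~\cite{BBCMW01}.

\paragraph{Error-Correcting Codes.}
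Let $H_2$ be the binary entropy function. For $\delta\le1/2$, a Hamming ball of radius $\delta\ell$ in $\{0,1\}^\ell$ has at most $2^{H_2(\delta)\ell}$ points. The greedy Gilbert--Varshamov construction therefore gives a code with distance at least $\delta\ell$ and density at least $2^{-H_2(\delta)\ell}$.

\paragraph{Concentration Bounds.}
Hoeffding's inequality says that an average of $M$ independent $[0,1]$-valued variables exceeds its mean by $y$ with probability at most $e^{-2My^2}$, and likewise for the lower tail. For $\bm X\sim\Bin(M,q)$ we also use the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\Pr[\bm X\ge qM+s]\le e^{-s^2/(2qM+2s/3)},\qquad \Pr[\bm X\le qM-s]\le e^{-s^2/(2qM)}.
\end{equation}

\begin{fact}[{\cite[Theorem 1]{Hoe63}}]\label{fact:hoeffding}
If $\bm Z\sim\Bin(\ell,q)$ and $y>0$, then $\Pr[\bm Z/\ell\ge q+y]\le e^{-\ell y^2G(q)}$. Here $G(q)=\frac1{1-2q}\ln\frac{1-q}{q}$ for $q<1/2$, and $G(q)=\frac1{2q(1-q)}$ for $q\ge1/2$.
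\end{fact}

For $N\ge3$, both $G(1/N)$ and $G(1-1/N)$ are at least $\ln(N-1)$. Applying the fact to $\bm Z\sim\Bin(\ell,1/N)$ and to $\ell-\bm Z$ gives
\begin{equation}\label{eq:subg}
\Pr\big[|\bm Z/\ell-1/N|\ge y\big]\le2e^{-y^2\ell\ln(N-1)}.
\end{equation}

\section{Classical Lower Bound}\label{sec:classical}

We prove item 3 of Theorem~\ref{thm:main} and item 2 of Theorem~\ref{thm:dist}. The construction is that of~\cite{TY26}, with the planted set left as a parameter.

\subsection{Hard Distributions}

\begin{definition}\label{def:classical}
Suppose that for each $k$-set $T\subseteq[n]$ we have a set $P_T\subseteq\{0,1\}^n$ with the following property: any two distinct points of $P_T$ that agree on $T$ are at Hamming distance at least $\Delta$.
\begin{itemize}
\item $\cD_N$: a uniformly random Boolean function.
\item $\cD_Y$: draw a uniform $k$-set $\bm T$ and a uniform $\bm g:\{0,1\}^{\bm T}\to\{\pm1\}$. Set $\bm f(x)=\bm g(x_{\bm T})$ for $x\in P_{\bm T}$. Choose all other values independently and uniformly.
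\end{itemize}
\end{definition}

\begin{claim}\label{claim:no}
Let $n\le20k$, and let $\mu$ be uniform on a set $\Omega$ with $|\Omega|\tau_2^2\ge4\cdot2^k$. Then $\bm f\sim\cD_N$ satisfies $\corr(\bm f,\cJ_k)\le\tau_2$ with probability $1-o(1)$.
\end{claim}
\begin{proof}
A fixed function has correlation above $\tau_2$ with $\bm f$ with probability at most $e^{-|\Omega|\tau_2^2/2}\le e^{-2\cdot2^k}$. There are at most $2^n2^{2^k}$ functions in $\cJ_k$.
\end{proof}

\subsection{Indistinguishability}

\begin{lemma}\label{lem:classical}
A classical algorithm with $t$ queries distinguishes $\cD_Y$ from $\cD_N$ with advantage at most $\frac{t^2}{2}(1-k/n)^\Delta$.
\end{lemma}
\begin{proof}
It suffices to consider a decision tree that makes exactly $t$ distinct queries on every path. Under $\cD_N$, each leaf has probability $2^{-t}$.

Fix a leaf. Call $T$ \emph{bad} if two queries on the path to this leaf are at distance at least $\Delta$ and agree on $T$. A fixed pair at distance at least $\Delta$ agrees on $\bm T$ with probability at most $(1-k/n)^\Delta$. So $\bm T$ is bad with probability at most $\beta=\frac{t^2}2(1-k/n)^\Delta$.

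If $T$ is not bad, the queried points that lie in $P_T$ have distinct restrictions to $T$. Conditioned on $\bm T=T$, the $t$ queried values are then independent and uniform. Thus every leaf has probability at least $(1-\beta)2^{-t}$ under $\cD_Y$, and the two distributions on leaves are within total variation distance $\beta$.
\end{proof}

\subsection{Putting Everything Together}

If $\cD_Y$ and $\cD_N$ produce ``yes'' and ``no'' instances with probability $1-o(1)$, a tester distinguishes them with advantage $1/3-o(1)$. By Lemma~\ref{lem:classical}, it then makes at least $\frac12(1-k/n)^{-\Delta/2}$ queries.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
We may assume $n=k+\ell_0$. Since $H_2(0.01)<1/12$, there is a code $C\subseteq\{0,1\}^{\ell_0}$ with distance $\Delta\ge\ell_0/100$ and density at least
\[
2^{-\ell_0/12}\ge2^{-3/4}\tau^{2/3}\ge2\tau .
\]
Let $P_T=\{x:x_{\overline T}\in C\}$.

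Under $\cD_Y$, the correlation of $\bm f$ with $\bm g(x_{\bm T})$ is the density of $C$ plus $2^{-n}$ times a sum of at most $2^n$ independent signs. It is at least $\tau$, except with probability $e^{-2^n\tau^2/2}=o(1)$. Claim~\ref{claim:no} applies with $\tau_2=\tau^2/2$, because $2^{\ell_0}\tau_2^2\ge4$.

So a tester makes at least $\frac12(n/\ell_0)^{\ell_0/200}$ queries. As $\ell_0=O(k^{.99})$, this is $k^{\Omega(\log(1/\tau))}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}, item 2]
Let $n=20k$, and choose a uniformly random subspace of $\mathbb F_2^n$ of dimension $10k$. A fixed nonzero vector lies in it with probability at most $2^{-10k}$, and the same holds for its dual. At most $2^{H_2(0.1)n}\le2^{9.4k}$ vectors have weight at most $2k$. So there is such a subspace $C$ for which both $C$ and $C^\perp$ have distance greater than $2k$.

Let $\mu$ be uniform on $C$. The dual distance makes $\mu$ $2k$-wise independent. Take $P_T=C$ for all $T$, and $\Delta=2k$. Every function drawn from $\cD_Y$ has correlation $1$ with a $k$-junta under $\mu$. Claim~\ref{claim:no} applies with $\Omega=C$ and $\tau_2=2^{-k}$. So a tester makes at least $\frac12\cdot0.95^{-k}\ge\frac12\cdot1.05^k$ queries.
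\end{proof}

\section{Quantum Tolerant Junta Tester}\label{sec:tester}

\begin{theorem}\label{thm:tester}
Let $n>k\ge1$ and $0<\tau_2<\tau_1^2\le1$. Put $p=\tau_1^2$ and $\eta=1-\tau_2/p$. There are non-adaptive quantum $(k,\tau_1,\tau_2)$-testers with the following query complexities:
\begin{enumerate}
\item[(a)] $O\big(\min\{k\log\frac2{\eta p},\ \log\binom nk\}/(\eta^2p)\big)$ under the uniform distribution, using only Fourier samples;
\item[(b)] $O\big(\log\binom nk/(\eta^2p)\big)$ under any known distribution $\mu$.
\end{enumerate}
\end{theorem}

Part (a) with $\eta=1/2$ is item 1 of Theorem~\ref{thm:main}. Part (b) gives item 1 of Theorem~\ref{thm:dist}.

By~\eqref{eq:W}, a ``yes'' instance has $W_T\ge p$ for some $k$-set $T$. A ``no'' instance has $W_T\le(1-\eta)p$ for all $T$ with $|T|\le k$. Let $M$ be the number of queries, and put $\theta=(1-\eta/2)p$ and $\delta=e^{-\eta^2pM/8}$. Then~\eqref{eq:chernoff} gives
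\begin{equation}\label{eq:tails}
\begin{aligned}
\Pr[\Bin(M,w)<\theta M]&\le\delta&&\text{if }w\ge p,\\
\Pr[\Bin(M,w)\ge\theta M]&\le\delta&&\text{if }w\le(1-\eta)p.
\end{aligned}
\end{equation}

\begin{proof}[Proof of part (a)]
The tester draws $M$ Fourier samples $\bm S_1,\dots,\bm S_M$. It accepts if and only if some $k$-set contains at least $\theta M$ of them.

A fixed set $T$ contains $\Bin(M,W_T)$ samples. By~\eqref{eq:tails}, a ``yes'' instance is accepted with probability at least $1-\delta$, and a ``no'' instance with probability at most $\binom nk\delta$. This proves the bound involving $\log\binom nk$.

For the other bound, consider a ``no'' instance and assume $k\le\eta pM/4$. Suppose a $k$-set $T$ contains $\theta M$ samples, and let $V\subseteq T$ be the union of the samples inside $T$. Choose one such sample covering each element of $V$. This gives $I\subseteq[M]$ with $|I|\le k$ and $V=\bigcup_{i\in I}\bm S_i$. At least $\theta M-k$ samples with index outside $I$ lie in $V$.

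Now fix $I$, and condition on the samples indexed by $I$. If their union $V$ has size at most $k$, each other sample lies in $V$ independently with probability $W_V\le(1-\eta)p$. Since $\theta M-k\ge(1-\eta)pM+\eta pM/4$, the event above has probability at most $e^{-\eta^2pM/32}$ by~\eqref{eq:chernoff}. Summing over $I$, the tester accepts with probability at most
\[
(eM/k)^k\,e^{-\eta^2pM/32}.
\]
Take $M=\lceil Ck\log(2/(\eta p))/(\eta^2p)\rceil$ for a large absolute constant $C$. Then $k\le\eta pM/4$, and both error probabilities are below $1/3$.
\end{proof}

\begin{proof}[Proof of part (b)]
One query prepares the state $\ket f=\sum_x\sqrt{\mu(x)}f(x)\ket x$. Let $\Pi_T$ be the orthogonal projector onto the vectors $\sum_x\sqrt{\mu(x)}\,g(x_T)\ket x$, where $g$ is any function. Then $\Pi_T\ket f=\sum_x\sqrt{\mu(x)}f_T(x)\ket x$, and so $\bra f\Pi_T\ket f=W_T$.

Prepare $\Psi=\ket f^{\otimes M}$. Let $\Lambda_T$ be the projector for the event that measuring $\Pi_T$ on each copy succeeds at least $\theta M$ times. Then $\|\Lambda_T\Psi\|^2=\Pr[\Bin(M,W_T)\ge\theta M]$.

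Put $A=\sum_{|T|=k}\Lambda_T$, and let $P$ project onto the eigenvectors of $A$ with eigenvalue at least $1/400$. The projector $P$ does not depend on $f$. The tester measures it and accepts on success. Choose $M=O(\log\binom nk/(\eta^2p))$ so that $\binom nk\delta\le10^{-4}$.

For a ``no'' instance, $\|P\Psi\|^2\le400\langle\Psi,A\Psi\rangle\le400\binom nk\delta\le0.04$.

For a ``yes'' instance, take $T$ with $\|\Lambda_T\Psi\|^2\ge0.99$. Since $\Lambda_T\preceq A$, we have $\|\Lambda_T(1-P)\Psi\|^2\le1/400$. Therefore
\[
\|P\Psi\|\ge\|\Lambda_TP\Psi\|\ge\|\Lambda_T\Psi\|-\|\Lambda_T(1-P)\Psi\|\ge\sqrt{0.99}-0.05>0.94,
\]
and the tester accepts with probability greater than $0.88$.
\end{proof}

\section{Quantum Lower Bound}\label{sec:qlb}

We prove item 2 of Theorem~\ref{thm:main}. In this section $\tau\le10^{-3}$ is fixed and $k\to\infty$.

\subsection{Hard Distributions}

Let $\ell=\min\{n-k,\lfloor k/100\rfloor\}$, so that $\ell\ge\ell_0$ for large $k$. Let $N$ be the power of two with $k/4<\ell N\le k/2$. Then $N\ge32$. Put
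\[
d_0=\ell\ln(N-1).
\]
If $\ell=n-k$, then $\log\binom nk\le\ell\log(en/\ell)\le\ell\log(12N)$. Otherwise $k=O(\ell)$. In both cases $d_0=\Omega(d)$. Also $d_0\to\infty$, because $\ell N>k/4$. It therefore suffices to prove a lower bound of $\Omega(d_0)$ for $n=k+\ell$, and we assume this value of $n$ from now on.

The remaining parameters are
\[
r=\lceil4\ln(16/\tau^2)\rceil,\quad L=\min\{N,2^{\lceil\log\ell\rceil}\},\quad\rho=1/L,\quad m=rL+1,\quad K=9/\tau^4 .
\]
Let $M$ be the power of two in $[Kd_0,2Kd_0)$. Note that $L\ge2$ and that $L$ divides $N$.

\paragraph{Clauses.}
A \emph{clause} is a list $\sigma=((j_1,A_1),\dots,(j_m,A_m))$, where $j_s\in[\ell]$ and $A_s\subseteq[N]$ has size $\rho N$. It defines the set
\[
S(\sigma)=\bigcup_{s=1}^m\{j_s\}\times A_s\;\subseteq\;[\ell]\times[N].
\]
Let $\nu$ be the uniform distribution on clauses.

For $u\in[N]^\ell$, put $U_u=\{(j,u_j):j\in[\ell]\}$. Define $\xi^u(\sigma)\in\{0,1\}^m$ by $\xi^u_s=1$ if and only if $u_{j_s}\in A_s$. Thus $S(\sigma)$ avoids $U_u$ exactly when $\xi^u=0$. Under $\nu$, the bits of $\xi^u$ are independent with mean $\rho$.

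Let $\pi$ be the following distribution on $\{0,1\}^m$. With probability $p_0=(1-\rho)/(r+1)$, output $0$. Otherwise, output a uniform string of weight $r+1$. Let $h$ be the density of $\pi$ with respect to $m$ independent bits of mean $\rho$.

\begin{claim}\label{claim:pi}
Under $\pi$, the bits are pairwise independent with mean $\rho$. Moreover, $p_0\ge2\tau$, and $h\le B:=4^{r+2}$.
\end{claim}
\begin{proof}
A given bit is $1$ with probability $(1-p_0)(r+1)/m=(r+\rho)/(rL+1)=\rho$. Given this, a second bit is $1$ with probability $r/(m-1)=\rho$.

Next, $r+1\le14+8\ln(1/\tau)\le1/(4\tau)$ for $\tau\le10^{-3}$. Hence $p_0\ge1/(2r+2)\ge2\tau$.

Finally, $1-\rho\ge4^{-\rho}$ for $\rho\le1/2$, so $(1-\rho)^m\ge4^{-(r+1)}$. This bounds $h(0)$. The probability that $m$ independent bits of mean $\rho$ have weight $r+1$ is at least
\[
\Big(\frac{m\rho}{r+1}\Big)^{r+1}(1-\rho)^m\ge\Big(\frac r{r+1}\Big)^{r+1}4^{-(r+1)}\ge4^{-(r+2)} .
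\]
This bounds $h$ on strings of weight $r+1$. Elsewhere $h=0$.
\end{proof}

Define the planted distribution on clauses by $\nu_u(\sigma)=\nu(\sigma)\,h(\xi^u(\sigma))$. Under $\nu_u$, the string $\xi^u$ has law $\pi$.

\paragraph{Functions.}
Split the $n$ variables into $\ell N$ \emph{data} variables $x$, indexed by $[\ell]\times[N]$, and $b=n-\ell N\ge\ell+k/2$ \emph{address} variables $a$. Let $i(a)\in[M]$ be the index given by the first $\log M$ address bits. This is well defined for large $k$, since $M=O(k)$. Given clauses $\sigma_1,\dots,\sigma_M$ and a function $g:\{0,1\}^b\to\{\pm1\}$, put
\[
f(a,x)=g(a)\,\chi_{S(\sigma_{i(a)})}(x).
\]

\begin{definition}
In both of the following distributions, $\bm g$ is uniform and independent of the clauses.
\begin{itemize}
\item $\cD_N^{q}$: the clauses are drawn independently from $\nu$.
\item $\cD_Y^{q}$: draw a uniform $\bm u\in[N]^\ell$, and then draw the clauses independently from $\nu_{\bm u}$.
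\end{itemize}
\end{definition}

Let $V$ be a set of data variables. Averaging $\chi_S$ over $V$ gives $\chi_S$ if $S\cap V=\emptyset$, and gives $0$ otherwise. Hence
\begin{equation}\label{eq:avoid}
\corr(f,\cJ_{\overline V})=\frac1M\big|\{i:S(\sigma_i)\cap V=\emptyset\}\big| .
\end{equation}

\begin{claim}\label{claim:qyes}
With probability $1-o(1)$, $\bm f\sim\cD_Y^q$ satisfies $\corr(\bm f,\cJ_k)\ge\tau$.
\end{claim}
\begin{proof}
The complement of $U_{\bm u}$ has size $k$. Given $\bm u$, each clause avoids $U_{\bm u}$ independently with probability $p_0\ge2\tau$. By~\eqref{eq:avoid} and Hoeffding's inequality, the claim fails with probability at most $e^{-2\tau^2M}$.
\end{proof}

\begin{claim}\label{claim:qno}
With probability $1-o(1)$, $\bm f\sim\cD_N^q$ satisfies $\corr(\bm f,\cJ_k)\le\tau^2/2$.
\end{claim}
\begin{proof}
The complement of a $k$-set has $\ell$ variables. It therefore contains at least $\ell/2$ data variables or at least $\ell/2$ address variables. Enlarging $T$ cannot decrease $\corr(f,\cJ_T)$. So it suffices to bound $\corr(\bm f,\cJ_{\overline V})$ for sets $V$ with $\ell/2\le|V|\le\ell$ whose variables are all of one kind.

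\emph{Data variables.} Suppose $V$ has $v\le\ell$ elements in $\{j\}\times[N]$. We check that a uniform $A\subseteq[N]$ of size $\rho N$ meets them with probability at least $\rho v/2$. If $L=N$, then $A$ is a singleton and the probability is $\rho v$. Otherwise $L\ge\ell$, so $\rho v\le1$, and the probability is at least $1-(1-\rho)^v\ge\rho v/2$.

Averaging over $j$, each pair $(j_s,A_s)$ meets $V$ with probability at least $\rho|V|/(2\ell)\ge\rho/4$. A clause therefore avoids $V$ with probability at most $(1-\rho/4)^m\le e^{-r/4}\le\tau^2/16$. By~\eqref{eq:avoid} and Hoeffding's inequality,
\[
\Pr\big[\corr(\bm f,\cJ_{\overline V})>\tau^2/2\big]\le e^{-2M(7\tau^2/16)^2}\le e^{-3d_0}.
\]
There are at most $(eN)^\ell\le e^{2d_0}$ such sets $V$, so the union bound gives $o(1)$.

\emph{Address variables.} Fix the clauses. Write $a=(a',a'')$, where $a''$ is the part in $V$. Then $\corr(\bm f,\cJ_{\overline V})$ is the average over $a'$ of
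\[
\bm Y_{a'}=\E_x\big|\E_{a''}\bm f(a',a'',x)\big|\in[0,1].
\]
These variables depend on disjoint sets of values of $\bm g$, so they are independent. There are at least $2^{k/2}$ of them. For fixed $x$, the inner average is a mean of $2^{|V|}$ independent signs, and so
\[
\E[\bm Y_{a'}]\le2^{-|V|/2}\le2^{-\ell_0/4}\le\tau^2/4 .
\]
The average exceeds $\tau^2/2$ with probability at most $\exp(-2^{k/2}\tau^4/8)$. A union bound over at most $2^n$ sets $V$ gives $o(1)$.
\end{proof}

\subsection{Indistinguishability}

Write $\Delta_u(\sigma)=h(\xi^u(\sigma))-1$, so that $\E_\nu[\Delta_u]=0$. For $u,u'\in[N]^\ell$, let $Z$ be the number of indices $j$ with $u_j=u_j'$. Define the centered overlap
\[
\kappa(u,u')=\frac N{N-1}\Big(\frac Z\ell-\frac1N\Big).
\]

\begin{claim}\label{claim:overlap}
$\big|\E_\nu[\Delta_u\Delta_{u'}]\big|\le B\,|\kappa(u,u')|^3$.
\end{claim}
\begin{proof}
Let $\phi^u_s=(\xi^u_s-\rho)/\sqrt{\rho(1-\rho)}$, and expand $h$ in the $\rho$-biased Fourier basis. By Claim~\ref{claim:pi}, its coefficients of degree one and two vanish. Thus
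\[
\Delta_u=\sum_{I\subseteq[m],\,|I|\ge3}\hat h_I\prod_{s\in I}\phi^u_s,
\qquad \sum_I\hat h_I^2=\E[h^2]\le B .
\]

Condition on $j_s=j$. If $u_j=u'_j$, then $\E[\phi^u_s\phi^{u'}_s]=1$. Otherwise both elements lie in $A_s$ with probability $\rho(\rho N-1)/(N-1)$, which gives $\E[\phi^u_s\phi^{u'}_s]=-1/(N-1)$. Averaging over $j$ yields $\E[\phi^u_s\phi^{u'}_s]=\kappa(u,u')$. In particular, $|\kappa|\le1$.

The pairs $(j_s,A_s)$ are independent, and each $\phi^u_s$ has mean zero. Therefore
\[
\E_\nu[\Delta_u\Delta_{u'}]=\sum_{|I|\ge3}\hat h_I^2\,\kappa^{|I|},
\]
and the claim follows.
\end{proof}

\begin{claim}\label{claim:moments}
For independent uniform $\bm u,\bm u'$ and every $q\ge2$, we have $\E|\kappa(\bm u,\bm u')|^q\le2(q/d_0)^{q/2}$.
\end{claim}
\begin{proof}
Here $\bm Z\sim\Bin(\ell,1/N)$. Since $((N-1)/N)^2\ge1/2$, inequality~\eqref{eq:subg} gives $\Pr[|\kappa|\ge y]\le2e^{-d_0y^2/2}$. Integrating this tail bound,
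\[
\E|\kappa|^q\le2(2/d_0)^{q/2}\,\Gamma(q/2+1)\le2(q/d_0)^{q/2},
\]
where we used $\Gamma(z+1)\le z^z$ for $z\ge1$.
\end{proof}

\begin{lemma}\label{lem:quantum}
A quantum algorithm with $t$ queries, where $2t\le d_0/(6000KB)^2$, distinguishes $\cD_Y^q$ from $\cD_N^q$ with advantage at most $0.11$.
\end{lemma}
\begin{proof}
Let $F(\sigma_1,\dots,\sigma_M)\in[0,1]$ be the acceptance probability, averaged over $\bm g$. For fixed $g$, each value of $f$ depends on a single clause. By the polynomial method, $F$ is a sum of functions that each depend on at most $2t$ clauses.

We work in $L^2(\nu^M)$. The density of the clauses under $\cD_Y^q$ is
\[
\E_{\bm u}\prod_{i=1}^M\big(1+\Delta_{\bm u}(\sigma_i)\big)=\sum_{I\subseteq[M]}\Phi_I,
\qquad\text{where }\ \Phi_I=\E_{\bm u}\prod_{i\in I}\Delta_{\bm u}(\sigma_i).
\]
The function $\Phi_I$ has mean zero in each coordinate $i\in I$. So the $\Phi_I$ are mutually orthogonal, and $\langle F,\Phi_I\rangle=0$ whenever $|I|>2t$. Since $\|F\|_2\le1$, Cauchy--Schwarz bounds the squared advantage by
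\[
\sum_{1\le|I|\le2t}\|\Phi_I\|_2^2=\sum_{j=1}^{2t}\binom Mj\,\E_{\bm u,\bm u'}\Big[\E_\nu[\Delta_{\bm u}\Delta_{\bm u'}]^{\,j}\Big].
\]
By Claims~\ref{claim:overlap} and~\ref{claim:moments} and the bound $M\le2Kd_0$, the $j$th term is at most
\[
2\Big(\frac{eMB}j\Big)^j\Big(\frac{3j}{d_0}\Big)^{3j/2}\le2\Big(30KB\sqrt{j/d_0}\Big)^j\le2\cdot200^{-j}.
\]
The sum is therefore at most $2/199<0.11^2$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
By Claims~\ref{claim:qyes} and~\ref{claim:qno}, a tester distinguishes $\cD_Y^q$ from $\cD_N^q$ with advantage $1/3-o(1)$. By Lemma~\ref{lem:quantum}, it makes more than $d_0/(2(6000KB)^2)$ queries. The numbers $K$ and $B$ depend only on $\tau$, and $d_0=\Omega(d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Items 1 and 2 of Theorem~\ref{thm:main} give $Q=\Theta(d)$.

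For the classical upper bound, note that $W_T=\E[f(\bm x)f(\bm y)]$, where $\bm x$ and $\bm y$ are uniform subject to $\bm x_T=\bm y_T$. By~\eqref{eq:W}, it suffices to estimate every $W_T$ to within $\tau^2/8$. This takes $O(\binom nk\log\binom nk)$ queries. De, Mossel, and Neeman~\cite{DMN19} estimate $\corr(f,\cJ_k)$ to within any $\gamma>0$ using $2^k\poly(k,1/\gamma)$ queries. Taking the better of the two algorithms gives $R\le2^{O(d)}=2^{O(Q)}$.

Item 3 gives $R\ge k^{\Omega(1)}$ for every $n\ge k+\ell_0$. The three special cases follow, because $d=\Theta(\log k)$ when $n-k=O(1)$, $d=k^{o(1)}$ when $n-k=k^{o(1)}$, and $d=k$ when $n\ge2k$.
\end{proof}

\end{document}
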